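\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{assC}{Assumption $(\mathrm C_p)$}
\newtheorem*{assR}{Assumption $(\mathrm R)$}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{Distribution-Free Limit Theorems for Trawl Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The marginal law of a trawl process and its autocorrelation function $\rho$ can be chosen separately. We show that its limit theory separates in the same way. First, for $0\le p\le2$, we consider sums $\sum_{k<n}f_{n,k}(X_k)$ with $\E\min(1,|f_{n,k}(X_k)|^p)=\mathrm O(1/n)$. They are asymptotically sums of independent blocks, uniformly over all L\'evy seeds and all measurable functions, if and only if $\rho(n)=\mathrm o(1/\log n)$ for $p\le1$, $\rho(n)=\mathrm o(n^{2/p-2})$ for $1<p<2$, and $\sum\rho(n)<\infty$ for $p=2$. Poisson, extreme value, stable and central limit theorems follow, and the Gaussian seed is the least favourable one in every case. Second, we describe rare events when $\rho$ decays arbitrarily slowly, again for all seeds and under a necessary and sufficient condition on the trawl function.
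\end{abstract}

\section{Introduction}

This paper concerns sums and extremes of \emph{trawl processes}, the stationary infinitely divisible processes introduced by Barndorff-Nielsen \cite{BN} and developed in \cite{BLSV}. Their main attraction is that the marginal law is fixed by one ingredient, the L\'evy seed, and the autocorrelation function $\rho$ by another, the trawl function. It is natural to ask how much of the asymptotic theory can be decided from the trawl function alone.

The known limit theorems depend closely on the seed. Pakkanen, Passeggeri, Sauri and Veraart \cite{PPSV} obtain Brownian, fractional Brownian and stable limits for partial sums, according to the memory, the Gaussian component and the small jumps. Further results on linear functionals are due to Doukhan et al.\ \cite{DJLS} and to Talarczyk and Treszczotko \cite{TT}; see \cite{MMA} for a recent extension to mixed moving averages. Surgailis \cite{Su} treats nonlinear functions of the related Poisson random grain model. On the side of extremes, trawl processes are used as latent models for exceedances \cite{NVG}, and maxima of some other long-memory infinitely divisible processes have been analysed for heavy tails \cite{SW}. We are not aware of a limit theorem for maxima that covers long-memory trawl processes with general seeds. Theorems for mixing sequences do not settle the matter, since already a Gaussian trawl process with long memory need not be strongly mixing.

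For Gaussian sequences much more is known. Berman \cite{Be} showed that maxima behave as in the independent case if $\rho(n)\log n\to0$. Mittal and Ylvisaker \cite{MY} and McCormick \cite{Mc} described what happens under slower decay. Davis \cite{Da} and Sly and Heyde \cite{SH} proved stable limit theorems for heavy-tailed functions, and Breuer and Major \cite{BM} proved the central limit theorem. The proofs use the normal comparison lemma, Hermite expansions or hypercontractivity, none of which is available for a general seed.

Our first main result says that the Gaussian thresholds are valid for every seed and every measurable function. We consider triangular arrays $f_{n,k}(X_k)$ and measure their size by an exponent $p\in[0,2]$. For each $p$ we find the necessary and sufficient condition on $\rho$ under which all such sums may be computed as if long blocks of observations were independent. This reduces their asymptotics to the classical theory of independent summands. Nothing is assumed about the moments, tails or density of the seed, and the seed may change with $n$. In particular, Berman's theorem extends to visits of any trawl process to arbitrary Borel sets, and the extremal index is then always at least $1-\rho(1)$.

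Our second main result removes the decay assumption for rare events. Let $V_n$ be the part of the process that is common to all times in $[0,n]$. We show that, given $V_n$, blocks are asymptotically independent for every seed if and only if the trawl function satisfies $s\,a(s)\log s\to0$. This holds whenever $s\,a(s)\log s$ has a limit, so $\rho$ may decay as slowly as $1/\log\log n$, for instance.

The main idea is to replace Gaussian tools by an entropy argument. An event of probability $1/n$ carries $\log n$ units of information about the L\'evy basis. By exchangeability, a fraction $\rho(t)$ of the trawl set holds at most $\rho(t)\log n$ of them on average, and only that fraction is visible after time $t$. This is why Berman's condition is universal. To control all time scales at once we prove a maximal inequality for this information. The other ingredients are classical: Han's inequality \cite{Han}, the $L^2$ bound of Dembo, Kagan and Shepp \cite{DKS}, the covering argument behind the Hardy--Littlewood inequality, telescoping of characteristic functions as in \cite{BJMW}, and Gordin's martingale approximation \cite{Go}. Splitting off a common component is an idea of \cite{MY}.

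Section \ref{sec:pre} fixes notation. The two main results and their consequences are stated in Sections \ref{sec:sums} and \ref{sec:slow}. All proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

\subsection{L\'evy bases and infinite divisibility}

A \emph{homogeneous L\'evy basis} $L$ on $\R^2$ is an independently scattered random measure, defined on Borel sets of finite area, such that $\E e^{\ii zL(H)}=\exp\{\Leb(H)\psi(z)\}$. Here $\psi$ is the characteristic exponent of an infinitely divisible (ID) law, called the \emph{seed}. Every ID law is allowed. We will use Khinchin's theorem, which says that limit laws of row sums of infinitesimal arrays of independent variables are ID, also after centring \cite[Theorem 9.3]{Sa}.

\subsection{Trawl processes}

Let $a:(0,\infty)\to[0,\infty)$ be non-increasing and integrable, with positive integral. The \emph{trawl process} with trawl function $a$ is
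\[
X_t=L(A_t),\qquad A_t=\{(s,y):s<t,\ 0<y\le a(t-s)\},\qquad t\in\R .
\]
Put $\varGamma(h)=\int_h^\infty a(s)\,\dd s$ and $\rho(h)=\varGamma(h)/\varGamma(0)$. Then $\Leb(A_u\cap A_v)=\varGamma(|v-u|)$, so $\rho$ is the autocorrelation function whenever the latter exists. Note that $\rho(1)<1$. Since $a$ is monotone,
\begin{equation}\label{eq:convex}
A_u\cap A_w\subset A_v,\qquad u\le v\le w .
\end{equation}
We need two families of $\sigma$-fields, both completed by the null sets:
\[
\cL_{u,v}=\sigma\{L(A_s\cap A_t):u\le s\le t\le v\},\qquad
\G_t=\sigma\Big\{L(H):H\subset\bigcup_{u\ge t}A_u\Big\}.
\]
The path of $X$ on $[u,v]$ is $\cL_{u,v}$-measurable, $\cL_{u,v}\subset\G_u$, and $\G_t$ decreases in $t$.

\subsection{Classical inequalities}

If $g\ge0$ has mean one and $G$ is bounded, the variational inequality for entropy and Pinsker's inequality read
\begin{equation}\label{eq:gibbs}
\E[gG]\le\E[g\log g]+\log\E e^{G},\qquad \E|g-1|\le(2\,\E[g\log g])^{1/2}.
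\end{equation}
The von Bahr--Esseen inequality states that $\E|\sum\xi_i|^q\le2\sum\E|\xi_i|^q$ for martingale differences and $1\le q\le2$. Rosenthal's inequality states that, for independent centred variables and $s\ge2$,
\[
\Big\|\sum\xi_i\Big\|_s\le C_s\Big\{\Big(\sum\E\xi_i^2\Big)^{1/2}+\Big(\sum\E|\xi_i|^s\Big)^{1/s}\Big\}.
\]

\section{Limit theorems for sums of functions of trawl processes}\label{Section-sums}\label{sec:sums}

Throughout, the trawl function $a$ is fixed. Let $p\in[0,2]$, with the convention $|x|^0=\one_{\{x\ne0\}}$. We consider measurable functions $f_0,\dots,f_{n-1}:\R\to\R$ such that
\begin{equation}\label{eq:class}
\E\min\big(1,|f_k(X_k)|^p\big)\le K/n,\qquad 0\le k<n .
\end{equation}
The class of such functions grows with $p$. For $p=0$ it describes rare events. For $p=2$ the bound is the one that makes a sum of independent terms tight after centring.

Divide $\{0,\dots,n-1\}$ into consecutive blocks $J$ of length $r$, the last of which may be shorter. Define
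\[
d_p(n,r,K)=\sup\Big|\,\E\exp\Big(\ii\sum_{k<n}f_k(X_k)\Big)-\prod_J\E\exp\Big(\ii\sum_{k\in J}f_k(X_k)\Big)\Big|,
\]
where the supremum is over \emph{all} seeds and \emph{all} functions satisfying \eqref{eq:class}.

\subsection{Main results}

\begin{assC}
As $n\to\infty$,
\[
\begin{cases}
\rho(n)\log n\to0&\text{if }0\le p\le1,\\
\rho(n)\,n^{2-2/p}\to0&\text{if }1<p<2,\\
\sum_{k\le n}\rho(k)=\mathrm O(1)&\text{if }p=2 .
\end{cases}
\]
\end{assC}

\begin{theorem}\label{thm:main}
Let $p\in[0,2]$. The following statements are equivalent.
\begin{description}
\item[i.] Assumption $(\mathrm C_p)$ holds.
\item[ii.] For every $K$, $\lim_{r\to\infty}\limsup_{n\to\infty}d_p(n,r,K)=0$.
\item[iii.] Statement ii.\ holds when the supremum is restricted to Gaussian seeds.
\end{description}
\end{theorem}

The theorem turns the limit problem into one for independent summands.

\begin{corollary}\label{cor:levy}
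Let $(\mathrm C_p)$ hold. For each $n$, let $X^n$ be a trawl process with trawl function $a$ and an arbitrary seed. Suppose that $\sup_n n\,\E\min(1,|f_n(X^n_0)|^p)<\infty$ and $b_n\to0$, and put
\[
S^n_t=\sum_{0\le k<\lfloor nt\rfloor}\big(f_n(X^n_k)-b_n\big),\qquad t\ge0 .
\]
\begin{description}
\item[i.] Every subsequential limit law of $S^n_1$ is ID.
\item[ii.] Suppose that, for each $r$, the sum of $\lfloor n/r\rfloor$ independent copies of $\sum_{k<r}(f_n(X^n_k)-b_n)$ converges in law to some $\mu_r$. Then $\mu_r$ converges weakly to an ID law $\mu$. Moreover, the finite-dimensional distributions of $S^n$ converge to those of the L\'evy process with law $\mu$ at time $1$.
\end{description}
\end{corollary}

We now discuss the three ranges of $p$.

\subsubsection{The case $0\le p\le1$}

This range contains extreme value theory. The next result applies to half-lines, and hence to maxima and minima, but the sets are in fact arbitrary.

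\begin{corollary}\label{cor:berman}
Suppose that $\rho(n)\log n\to0$.
\begin{description}
\item[i.] With the supremum taken over all seeds and all Borel sets $B$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\ \sup\big|\P(X_0,\dots,X_{n-1}\notin B)-\P(X_0,\dots,X_{r-1}\notin B)^{n/r}\big|=0 .
\]
\item[ii.] Let $n\P(X_0\in B_n)\to\tau\in(0,\infty)$ and put $\theta_{n,r}=\P(X_1,\dots,X_r\notin B_n\mid X_0\in B_n)$. Then
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\big|\P(X_0,\dots,X_{n-1}\notin B_n)-e^{-\tau\theta_{n,r}}\big|=0,
\]
and $\liminf_{n}\theta_{n,r}\ge1-\rho(1)$ for every $r$.
\end{description}
\end{corollary}

The formula in ii.\ is the runs formula of O'Brien \cite{OB}. It shows that the extremal index, when it exists, is at least $1-\rho(1)$.

\begin{remark}
This bound is attained. Let the seed have a regularly varying right tail. The tail of an ID law of this kind is equivalent to that of its L\'evy measure \cite{EGV}. Hence $\P(L(A_0\cap A_1)>u)\sim\rho(1)\P(X_0>u)$, which gives $\liminf_{u\to\infty}\P(X_1>u\mid X_0>u)\ge\rho(1)$. For $B_n=(u_n,\infty)$ we conclude that $\theta_{n,r}\to1-\rho(1)$.
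\end{remark}

\begin{remark}
For $p\le1$ the proof of Theorem \ref{thm:main} only uses that $f_k(X_k)$ is $\cL_{k,k+1}$-measurable. It may therefore be replaced by any measurable functional of the path on $[k,k+1]$. This covers continuous observation and grids of mesh $\Delta_n\to0$.
\end{remark}

\subsubsection{The case $1<p<2$}

This range contains the stable limit theorems with finite mean.

\begin{example}
Take any seed and any $f$ such that the finite-dimensional distributions of $(f(X_k))$ are regularly varying with index $\alpha\in(1,2)$. Choose $c_n$ with $n\P(|f(X_0)|>c_n)\to1$. Suppose that $\rho(n)=\mathrm O(n^{-\delta})$ with
\begin{equation}\label{eq:stable}
1/\alpha>1-\delta/2 .
\end{equation}
Then $(\mathrm C_p)$ holds for some $p\in(\alpha,2)$, and $f/c_n$ satisfies \eqref{eq:class} by Karamata's theorem. With $b_n=\E f(X_0)/c_n$, each $\mu_r$ is strictly $\alpha$-stable or degenerate. By Corollary \ref{cor:levy},
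\[
\frac1{c_n}\sum_{k<\lfloor nt\rfloor}\big(f(X_k)-\E f(X_0)\big)
\]
converges in finite-dimensional distributions to a strictly $\alpha$-stable L\'evy process, which may be zero. For $\alpha<1$ the same holds without centring, and $\rho(n)\log n\to0$ is enough.
\end{example}

Condition \eqref{eq:stable} is the threshold found in \cite{SH} for functions of Hermite rank one of a Gaussian sequence. For $\delta<1$, its right-hand side is the Hurst index of the fractional Brownian limit in \cite[Theorem 3]{PPSV}.

\subsubsection{The case $p=2$}

For a fixed square-integrable function, Corollary \ref{cor:levy} gives the central limit theorem, as in the rank one case of \cite{BM}. The new content is the uniformity. It allows infinite variances, functions and seeds that change with $n$, and limits with both a Gaussian part and jumps.

\begin{remark}
The conditions are necessary for statements that hold for all seeds. A particular seed and function may need less. For example, \cite[Theorem 5]{PPSV} gives stable L\'evy limits for linear sums and stable seeds in a range larger than \eqref{eq:stable}. We also make no claim about tightness in the Skorokhod topology.
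\end{remark}

\section{Rare events under arbitrarily slow decay}\label{sec:slow}

When Berman's condition fails, the part of the trawl set that survives the whole observation period can no longer be ignored. Put
\[
V_n=L(A_0\cap A_n),\qquad \tilde X^n_t=X_t-V_n,\qquad 0\le t\le n .
\]
By \eqref{eq:convex}, $V_n$ is independent of $\tilde X^n$. Define $\tilde d_p(n,r,K)$ as $d_p(n,r,K)$, with $\tilde X^n_k$ in place of $X_k$ throughout, including in \eqref{eq:class}.

\begin{assR}
$s\,a(s)\log s\to0$ as $s\to\infty$.
\end{assR}

This is a regularity condition and prescribes no rate for $\rho$. Since $a$ is integrable, it holds as soon as $s\,a(s)\log s$ has a limit in $[0,\infty]$. It also follows from Berman's condition, because $s\,a(s)\le2\varGamma(s/2)$.

\begin{theorem}\label{thm:slow}
Let $p\in[0,1]$. Then $\lim_{r\to\infty}\limsup_{n\to\infty}\tilde d_p(n,r,K)=0$ for every $K$ if and only if $(\mathrm R)$ holds. The condition is already necessary for Gaussian seeds.
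\end{theorem}

\begin{corollary}\label{cor:slow}
Under $(\mathrm R)$, with the supremum taken over all seeds and all Borel sets $B$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\ \sup\Big|\P(X_0,\dots,X_{n-1}\notin B)-\E\big[\P(X_0,\dots,X_{r-1}\notin B\mid V_n)^{n/r}\big]\Big|=0 .
\]
\end{corollary}

For a Gaussian seed, the maximum $X_n^*=\max_{k<n}X_k$ thus behaves like $V_n$ plus the maximum of $n$ independent normal variables, as in \cite{MY,Mc}. Other seeds respond to the memory differently. In the next two examples we assume $(\mathrm R)$ and write $c_n=c(1-\rho(n))$.

\begin{example}[Gamma seed]
Let $X_0$ be gamma distributed with shape $c$ and rate $1$. Then $\tilde X^n_0$ has shape $c_n$, and $V_n\to0$ in probability. For fixed $j\ge1$, $\tilde X^n_j$ is an independent beta fraction of $\tilde X^n_0$ plus an independent gamma variable. Hence $\P(\tilde X^n_j>u\mid\tilde X^n_0>u)\to0$ as $n,u\to\infty$. Corollary \ref{cor:slow} shows that
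\[
X_n^*-\log n-(c_n-1)\log\log n
\]
converges to a Gumbel law. The limit is the same as for independent observations with the classical centring exactly when $\rho(n)\log\log n\to0$.
\end{example}

\begin{example}[The $M/G/\infty$ queue]
Let $X_0$ be Poisson distributed with mean $c$. Then $\P(V_n=0)\to1$. For fixed $j\ge1$, $\tilde X^n_j$ is a binomial thinning of $\tilde X^n_0$ plus an independent Poisson variable, so high exceedances are again isolated. Therefore
\[
\sup_u\big|\P(X_n^*\le u)-\P(\mathrm{Poisson}(c_n)\le u)^n\big|\to0 .
\]
\end{example}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that may depend on $a$, $p$, $q$ and $K$, but never on the seed, the functions or $n$.

\subsection{Technical lemmas}

We first cut the trawl set into exchangeable pieces, ordered by how long they survive. Put $\lambda_0=\rho$ and, for $R>0$ and $t\ge2R$,
\[
\lambda_R(t)=\max\Big\{\frac{\varGamma(t)}{\varGamma(R)},\frac{a(t-R)}{a(R)}\Big\},
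\]
with $\lambda_R=0$ if $\varGamma(R)=0$.

\begin{lemma}\label{lem:split}
Let $R\ge0$. There is a measurable map $U:A_R\to[0,1]$ with the following properties, where $H_I=\{U\in I\}$ for an interval $I\subset[0,1]$.
\begin{description}
\item[i.] $\Leb(H_I\cap\{s\le u\})=|I|\,\Leb(A_R\cap\{s\le u\})$ for $0\le u\le R$.
\item[ii.] $U\le\lambda_R(t)$ almost everywhere on $A_R\cap A_t$, for $t\ge2R$.
\end{description}
\end{lemma}

\begin{proof}
For $x=(s,y)\in A_0\cap A_R$, let $T(x)=\sup\{t:x\in A_t\}$ and $U(x)=\varGamma(T(x))/\varGamma(R)$. The set $\{T\ge t\}$ has area $\varGamma(t)$ for $t\ge R$, and $\varGamma$ is continuous. So $U$ is uniformly distributed on $A_0\cap A_R$, and $U\le\varGamma(t)/\varGamma(R)$ on its intersection with $A_t$.

For $x\in A_R$ with $0\le s<R$, let $U(x)=y/a(R-s)$. This is uniform on each vertical segment. If also $x\in A_t$, then $y\le a(t-R)$, while $a(R-s)\ge a(R)$.

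If $\varGamma(R)=0$, the first region is null, and so is $A_R\cap A_t$ for $t\ge2R$.
\end{proof}

Let $\mathcal H_I$ be generated by $L$ on the subsets of $H_I$. For a bounded $\cL_{0,R}$-measurable variable $w$, write
\[
\bar w=\E w,\qquad w_I=\E[w\mid\mathcal H_I],\qquad w_\sigma=w_{[0,\sigma]} .
\]
The variables $w_I$ are independent for non-overlapping intervals. We record two further facts.

First, fix $N$ and let $\Lambda_i=\big(L(H_{[(i-1)/N,i/N]}\cap\{s\le u\})\big)_{0\le u\le R}$ for $1\le i\le N$. These processes are i.i.d.\ by Lemma \ref{lem:split}\,i. For $0\le u\le v\le R$, the set $A_u\cap A_v$ meets $A_R$ in $A_R\cap\{s<u\}$. Thus $w$ is a function of $\Lambda_1+\dots+\Lambda_N$ and of $L$ outside $A_R$. It follows that
\begin{equation}\label{eq:exch}
\text{the law of }(w,\Lambda_1,\dots,\Lambda_N)\text{ is invariant under permutations of the }\Lambda_i ,
\end{equation}
and that $w_{[i/N,(i+j)/N]}=\E[w\mid\Lambda_{i+1},\dots,\Lambda_{i+j}]$.

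Second, $w$ depends only on $L$ in the half-plane $\{s\le R\}$. For $t\ge2R$, the set $\bigcup_{u\ge t}A_u$ meets this half-plane in $A_R\cap A_t$, up to a null set. So Lemma \ref{lem:split}\,ii.\ gives
\begin{equation}\label{eq:proj}
\E[wG]=\E[w_\sigma G]\quad\text{if $\lambda_R(t)\le\sigma\le1$ and $G$ is bounded and $\mathcal H_{[0,\sigma]}\vee\G_t$-measurable.}
\end{equation}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:entropy}
Let $w$ be $\cL_{0,R}$-measurable, with $0\le w\le1$ and $\bar w>0$.
\begin{description}
\item[i.] For $0\le\sigma\le1$, $\E[w_\sigma\log(w_\sigma/\bar w)]\le\sigma\,\bar w\log(1/\bar w)$.
\item[ii.] For integers $N\ge2$ and $j_0\ge1$,
\[
\E\big[w;\ w_{j/N}>e^{j/4}\bar w\text{ for some integer }j\in[j_0,N/2]\big]
\le\bar w\Big(\frac{16\log(1/\bar w)}N+144\,e^{-j_0/8}\Big).
\]
\end{description}
\end{lemma}

\begin{proof}
Let $\mathbb Q$ be the probability measure with density $w/\bar w\le1/\bar w$.

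i. Let $D_k$ be the relative entropy of the law of $(\Lambda_1,\dots,\Lambda_k)$ under $\mathbb Q$ with respect to its law under $\P$. Then $D_0=0$ and $D_N\le\log(1/\bar w)$. By the chain rule, $D_{k+1}-D_k$ is the conditional relative entropy of one $\Lambda_i$ given $k$ others. By \eqref{eq:exch} and convexity, it is non-decreasing in $k$. Hence $D_k\le(k/N)D_N$, which is Han's inequality. This proves the claim for $\sigma=k/N$. The general case follows because the left-hand side is non-decreasing in $\sigma$.

ii. For a grid interval $I=[i/N,(i+j)/N]$, write $j(I)=j$ and $g_I=w_I/\bar w$. Call an integer $i\in[0,N/2]$ \emph{bad} if $g_{[i/N,(i+j)/N]}>e^{j/4}$ for some $j\in[j_0,N/2]$. By \eqref{eq:exch}, each $i$ is bad with the same $\mathbb Q$-probability $\beta$, and the left-hand side in ii.\ equals $\bar w\beta$. If $Z$ is the number of bad integers, then $\E_{\mathbb Q}Z\ge\beta N/2$.

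Define
\[
\mathcal Z=\sum_{\mathcal C}\prod_{I\in\mathcal C}e^{-j(I)/8}g_I ,
\]
where $\mathcal C$ runs over all families, possibly empty, of non-overlapping grid intervals with $j(I)\ge j_0$. The factors $g_I$ in each product are independent with mean one under $\P$. Therefore
\[
\E\mathcal Z\le\Big(1+\sum_{j\ge j_0}e^{-j/8}\Big)^N\le\exp\big(9Ne^{-j_0/8}\big).
\]
Now take the smallest bad integer $i$ and an interval that makes it bad, of length $j/N$ say. Repeat with the smallest bad integer that is at least $i+j$, and so on. This produces a family $\mathcal C$ with $\sum_{I\in\mathcal C}j(I)\ge Z$ and $g_I>e^{j(I)/4}$ for all its members. Hence $\mathcal Z\ge e^{Z/8}$, and Jensen's inequality gives
\[
\frac{\beta N}{16}\le\frac{\E_{\mathbb Q}Z}8\le\log\E_{\mathbb Q}\mathcal Z\le\log\frac{\E\mathcal Z}{\bar w}\le\log\frac1{\bar w}+9Ne^{-j_0/8}. \qedhere
\]
\end{proof}

To prove both theorems at once, we let the trawl function depend on $n$ in one of two ways:
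\begin{equation}\label{eq:cases}
\text{(a)}\ \ a_n=a\text{ and }(\mathrm C_0)\text{ holds},\qquad\qquad
\text{(b)}\ \ a_n=a\one_{(0,n]}\text{ and }(\mathrm R)\text{ holds}.
\end{equation}
We write $\lambda^n_R$ for the function $\lambda_R$ associated with $a_n$.

\begin{lemma}\label{lem:rate}
In both cases, for all $R\ge0$ and $\eta>0$ there is $r_0$ such that, for all large $n$,
\[
\lambda^n_R(t)\le\eta\,\frac{1+\log(n/t)}{\log n},\qquad r_0\le t\le n .
\]
\end{lemma}

\begin{proof}
For large $n$, $\lambda^n_R(t)\le C_R\big(\int_t^\infty a_n(s)\,\dd s+a(t-R)\big)$. For $t\le\sqrt n$, the right-hand side of the claim is at least $\eta/2$, so it suffices to take $r_0$ large. For $t\ge\sqrt n$, we have $a(t-R)=\mathrm O(n^{-1/2})$ because $s\,a(s)\le\varGamma(0)$. In case (a) the integral is at most $\varGamma(\sqrt n)=\mathrm o(1/\log n)$. In case (b) it is at most
\[
\sup_{s\ge\sqrt n}\big(s\,a(s)\log s\big)\cdot\frac{2\log(n/t)}{\log n}. \qedhere
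\]
\end{proof}

The last two lemmas are needed only for $p>1$.

\begin{lemma}\label{lem:hajek}
Let $Y$ be a bounded centred function of $X_0$. Let $H\subset A_0$ have area $\sigma\Leb(A_0)$, and put $g=\E[Y\mid L(H)]$.
\begin{description}
\item[i.] $\|g\|_2^2\le2\sigma\|Y\|_2^2$.
\item[ii.] If $1<p<q<2$, then $g=g'+g''$, where $g'$ and $g''$ are centred functions of $L(H)$ with $\|g'\|_2\le C\sigma^{1/2}\|Y\|_p$ and $\|g''\|_q\le C\sigma^{1/q}\|Y\|_q$.
\end{description}
\end{lemma}

\begin{proof}
We may assume $\sigma>0$ and $Y\not\equiv0$. Let $N=\lfloor1/\sigma\rfloor\ge1/(2\sigma)$. Choose disjoint sets $H_1,\dots,H_N\subset A_0$ with the same area as $H$, and put $g_i=\E[Y\mid L(H_i)]$. These are independent copies of $g$. For any function $\phi$ that is bounded on the range of $g$,
\[
N\E[g\phi(g)]=\E\Big[Y\sum_{i\le N}\big(\phi(g_i)-\E\phi(g)\big)\Big].
\]
Taking $\phi(x)=x$ and using the Cauchy--Schwarz inequality gives i.

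For $s\in\{p,q\}$, with conjugate exponent $s'>2$, the inequalities of H\"older and Rosenthal give
\begin{equation}\label{eq:ros}
N\E[g\phi(g)]\le C\|Y\|_s\Big\{\big(N\E\phi(g)^2\big)^{1/2}+\big(N\E|\phi(g)|^{s'}\big)^{1/s'}\Big\}.
\end{equation}
Put $\tau=\|Y\|_p$. Apply \eqref{eq:ros} with $s=p$ and $\phi(x)=\max(-\tau,\min(x,\tau))$. With $b=N\E[g\phi(g)]/\tau^2$, it becomes $b\le C(b^{1/2}+b^{1/p'})$, so $b\le C$. Hence
\[
N\E[g^2;|g|\le\tau]\le C\tau^2,\qquad N\P(|g|>\tau)\le C .
\]
Next apply \eqref{eq:ros} with $s=q$ and $\phi(x)=\mathrm{sign}(x)|x|^{q-1}\one_{\{|x|>\tau\}}$. Put $b_1=N\E[|g|^q;|g|>\tau]$. Then $N\E[g\phi(g)]=N\E|\phi(g)|^{q'}=b_1$, and H\"older's inequality gives
\[
N\E\phi(g)^2\le\big(N\P(|g|>\tau)\big)^{1-2/q'}b_1^{2/q'}\le Cb_1^{2/q'} .
\]
Thus $b_1^{1/q}\le C\|Y\|_q$. Let $g'$ and $g''$ be the centred versions of $g\one_{\{|g|\le\tau\}}$ and $g\one_{\{|g|>\tau\}}$.
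\end{proof}

If $Y_k$ is a bounded function of $X_k$ and $h\ge0$, then \eqref{eq:convex} shows that
\begin{equation}\label{eq:gkh}
g_{k,h}:=\E[Y_k\mid\G_{k+h}]=\E[Y_k\mid L(A_k\cap A_{k+h})].
\end{equation}

\begin{lemma}\label{lem:moment}
Let $1<p<q<\min(2,3-2/p)$ and assume $(\mathrm C_p)$. There is a sequence $\varepsilon_l\to0$ with the following property. Let $Y_k$ be bounded centred functions of $X_k$ with $\|Y_k\|_p\le\alpha_p$ and $\|Y_k\|_q\le\alpha_q$. For any interval $J$ of $l$ integers, $\sum_{k\in J}Y_k=S'+S''$, where $S'$ and $S''$ are centred and
\[
\|S'\|_2\le\varepsilon_l\,l^{1/p}\alpha_p,\qquad \|S''\|_q\le C\,l^{1/q}\alpha_q .
\]
\end{lemma}

Such a $q$ exists, because $3-2/p>p$ for $1<p<2$.

\begin{proof}
Let $h$ run over the powers of two, starting from $1$, and let $h_*$ be the first one with $h_*\ge l$. Write
\[
Y_k=(Y_k-g_{k,1})+\sum_{h<h_*}(g_{k,h}-g_{k,2h})+g_{k,h_*}.
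\]
The terms $Y_k-g_{k,1}$ are reverse martingale differences. Their sum has $L^q$ norm at most $Cl^{1/q}\alpha_q$, and we put it into $S''$.

Split $g_{k,h}=g'_{k,h}+g''_{k,h}$ by Lemma \ref{lem:hajek}, with $\sigma=\rho(h)$. Then
\[
g_{k,h}-g_{k,2h}=\big(g'_{k,h}-\E[g'_{k,h}\mid\G_{k+2h}]\big)+\big(g''_{k,h}-\E[g''_{k,h}\mid\G_{k+2h}]\big).
\]
For $h<h_*$, each residue class modulo $h$ contains at most $2l/h$ elements of $J$. Within a class, both brackets form reverse martingale differences. Hence the sum over $J$ of the first bracket has $L^2$ norm at most $C(lh\rho(h))^{1/2}\alpha_p$. The sum of the second has $L^q$ norm at most $Cl^{1/q}h^{1-1/q}\rho(h)^{1/q}\alpha_q$. By the triangle inequality, the same bounds with $h=h_*$ hold for the sums of $g'_{k,h_*}$ and $g''_{k,h_*}$.

Put the primed terms into $S'$ and the others into $S''$. Since $\rho(h)=\mathrm o(h^{2/p-2})$ and $p<2$, we have $\sum_{h\le h_*}(lh\rho(h))^{1/2}=\mathrm o(l^{1/p})$. Since $q-1<2-2/p$, we have $\sum_hh^{1-1/q}\rho(h)^{1/q}<\infty$.
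\end{proof}

\subsection{A factorization result}

In this subsection the trawl function is $a_n$, as in \eqref{eq:cases}. Fix $R\ge1$ and $K\ge1$. We call complex random variables $(\chi_k,W_k)_{0\le k<n}$ \emph{admissible} if they are $\cL_{k-R,k+R}$-measurable, $\chi_k$ is $\G_k$-measurable, and
\[
|\chi_k|\le1,\qquad|W_k|\le K,\qquad\E|W_k|\le K/n,\qquad\E[\chi_k-1-W_k\mid\G_{k+1}]=0 .
\]
The basic example is $W_k=\chi_k-1$. We set $\chi_k=1$ for $k\ge n$. For an interval $I$, let $\chi(I)$ be the product of the $\chi_k$ over the integers $k\in I$, and put
\[
c_k(r)=\E\big[W_k\,\chi((k,k+r])\big].
\]

\begin{proposition}\label{prop:fact}
With the supremum taken over all seeds and all admissible variables,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\ \sup\Big\{\Big|\E\chi([0,n))-\exp\sum_{k<n}c_k(r)\Big|+\Big|\E\chi([0,n))-\prod_J\E\chi(J)\Big|\Big\}=0 .
\]
\end{proposition}

\begin{proof}
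All $\mathrm o(\cdot)$ terms below are uniform over the seeds and the admissible variables. Since $\chi((k,l])$ is $\G_{k+1}$-measurable,
\begin{equation}\label{eq:tele}
\E\chi([k,l])-\E\chi((k,l])=\E\big[W_k\,\chi((k,l])\big].
\end{equation}
Let $I$ be an interval containing $\#I$ integers. Summing \eqref{eq:tele} gives $|\E\chi(I)-1|\le K\#I/n$. As $|1-z|^2\le2\,\mathrm{Re}(1-z)$ for $|z|\le1$, we also get
\begin{equation}\label{eq:small}
\E|1-\chi(I)|\le(2K\#I/n)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 1: Intermediate times.}
Let $\varepsilon>0$. We claim that there are $r_0$ and $j_0$ such that, with $m=\lfloor ne^{1-j_0}\rfloor$, we have $K^2m/n\le\varepsilon$ and, for all large $n$,
\begin{equation}\label{eq:anti}
\E\big[|W_k|\,|1-\chi(I)|\big]\le\varepsilon/n\qquad\text{for all $k$ and all intervals }I\subset(k+r_0,k+m].
\end{equation}

Put $w=|W_k|/K$, so that $0\le w\le1$ and $\bar w\le1/n$. We may assume $\bar w>0$. Shift time so that $w$ is $\cL_{0,2R}$-measurable. The field $\G_{k+t}$ then becomes $\G_{R+t}\subset\G_t$.

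Fix $\eta\le1/8$, take $r_0\ge4R$ from Lemma \ref{lem:rate} applied with $2R$, and put $N=\lfloor(\log n)/(2\eta)\rfloor$. Split $I$ into the pieces
\[
I_j=I\cap\big(k+ne^{-j},\,k+ne^{1-j}\big],\qquad j_0\le j\le1+\log n .
\]
For large $n$, all these $j$ are at most $N/2$. The variable $\chi(I_j)$ is $\G_{t_j}$-measurable with $t_j=\max(r_0,ne^{-j})$, and
\[
\lambda^n_{2R}(t_j)\le\eta(1+j)/\log n\le j/N .
\]
By \eqref{eq:proj} and \eqref{eq:small},
\[
\E\big[w\,|1-\chi(I_j)|;\ w_{j/N}\le e^{j/4}\bar w\big]\le e^{j/4}\bar w\,\E|1-\chi(I_j)|\le Ce^{-j/4}/n .
\]
Let $\Omega'$ be the event in Lemma \ref{lem:entropy}\,ii. Outside $\Omega'$ we use $|1-\chi(I)|\le\sum_j|1-\chi(I_j)|$ and the last display. On $\Omega'$ we use $|1-\chi(I)|\le2$. Since $\bar w\log(1/\bar w)\le(\log n)/n$ for $n\ge3$, we obtain
\[
\E\big[w\,|1-\chi(I)|\big]\le C\big(\eta+e^{-j_0/8}\big)/n .
\]
Taking $\eta$ small and $j_0$ large proves the claim.

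\medskip\noindent\emph{Step 2: Distant times.}
Fix $r\ge r_0$ and put $Z=W_k\,\chi((k,k+r])$. We claim that, for every $\G_{k+m}$-measurable $G$ with $|G|\le1$,
\begin{equation}\label{eq:far}
\E[ZG]=c_k(r)\,\E G+\mathrm o(1/n).
\end{equation}
After a shift, $Z$ is $\cL_{0,r+2R}$-measurable and $G$ is $\G_m$-measurable. Let $w$ be the positive or the negative part of $\mathrm{Re}(Z)/K$ or of $\mathrm{Im}(Z)/K$. Then $0\le w\le1$ and $\bar w\le1/n$. Put $\sigma=\lambda^n_{r+2R}(m)$. Lemma \ref{lem:rate} holds for every $\eta$ and $n/m$ is bounded, so $\sigma\log n\to0$. By \eqref{eq:proj}, Pinsker's inequality and Lemma \ref{lem:entropy}\,i.,
\[
|\E[wG]-\bar w\,\E G|\le\E|w_\sigma-\bar w|\le\bar w\big(2\sigma\log(1/\bar w)\big)^{1/2}\le\frac{(2\sigma\log n)^{1/2}}n .
\]
This proves \eqref{eq:far}.

\medskip\noindent\emph{Step 3: Telescoping.}
Put $\psi_k=\E\chi([k,n))$, with $\psi_k=1$ for $k\ge n$. By \eqref{eq:tele},
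\[
\psi_k-\psi_{k+1}=\E\big[W_k\,\chi((k,k+r])\,\chi((k+r,k+m])\,\chi((k+m,n))\big].
\]
By \eqref{eq:anti}, dropping the factor $\chi((k+r,k+m])$ costs at most $\varepsilon/n$. By \eqref{eq:far}, what remains is $c_k(r)\psi_{k+m+1}+\mathrm o(1/n)$. Moreover, $|c_k(r)|\le K/n$ and $|\psi_{k+m+1}-\psi_{k+1}|\le Km/n$. Hence
\[
|\psi_k-(1+c_k(r))\psi_{k+1}|\le(2\varepsilon+\mathrm o(1))/n .
\]
Iterating from $k=n-1$ down to $k=0$ gives, for every $r\ge r_0$,
\begin{equation}\label{eq:runs}
\Big|\psi_0-\exp\sum_{k<n}c_k(r)\Big|\le2e^K\varepsilon+\mathrm o(1).
\end{equation}

\medskip\noindent\emph{Step 4: Blocks.}
By \eqref{eq:tele},
\[
\E\chi(J)-1=\sum_{k\in J}\E\big[W_k\,\chi((k,\max J])\big].
\]
If $k+r_0\le\max J$, the $k$th term is within $\varepsilon/n$ of $c_k(r_0)$ by \eqref{eq:anti}. The remaining terms, at most $r_0$ in number, are within $2K/n$ of it. Also $|\E\chi(J)-1|\le Kr/n$. Therefore
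\[
\Big|\prod_J\E\chi(J)-\exp\sum_{k<n}c_k(r_0)\Big|\le e^K\Big(\varepsilon+\frac{2Kr_0}r\Big)+\mathrm o(1).
\]
Combine this with \eqref{eq:runs} for $r_0$. Then let $r\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Clearly ii.\ implies iii. Steps 1--3 show that i.\ implies ii., and Steps 4--5 show that iii.\ implies i. We write $Y_k=f_k(X_k)$. Adding constants to the $Y_k$ multiplies both terms in the definition of $d_p$ by the same number of modulus one. Note also that $(\mathrm C_p)$ implies $(\mathrm C_0)$ for every $p$.

\begin{proof}[Step 1: Sufficiency for $p\le1$]
Put $\chi_k=e^{\ii Y_k}$ and $W_k=\chi_k-1$. Then $|W_k|\le2\min(1,|Y_k|^p)$, so Proposition \ref{prop:fact} applies in case (a).
\end{proof}

\begin{proof}[Step 2: Sufficiency for $1<p<2$]
Fix $\delta\in(0,1)$ and $q$ as in Lemma \ref{lem:moment}. The variables $Y_k\one_{\{|Y_k|>\delta\}}$ satisfy \eqref{eq:class} with exponent $0$ and constant $K\delta^{-p}$. So Step 1 applies to them.

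Let $Y^\delta_k$ be the centred version of $Y_k\one_{\{|Y_k|\le\delta\}}$. It satisfies the hypotheses of Lemma \ref{lem:moment} with
\[
\alpha_p=2(K/n)^{1/p},\qquad\alpha_q=2(K\delta^{q-p}/n)^{1/q}.
\]
Hence $\E|\sum_{k<n}Y^\delta_k|\le C\varepsilon_n+C\delta^{1-p/q}$.

Now apply Lemma \ref{lem:moment} to each block, and take independent copies of the different blocks. For fixed $r$, the sum of the parts $S'$ has $L^2$ norm $\mathrm O(n^{1/2-1/p})$, which tends to zero. By the von Bahr--Esseen inequality, the sum of the parts $S''$ has $L^q$ norm at most $Cn^{1/q}\alpha_q\le C\delta^{1-p/q}$.

Since $|e^{\ii x}-e^{\ii y}|\le|x-y|$, we conclude that $\limsup_r\limsup_nd_p(n,r,K)\le C\delta^{1-p/q}$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Step 3: Sufficiency for $p=2$]
Only $e^{\ii Y_k}$ matters, so we reduce $Y_k$ modulo $2\pi$ to $(-\pi,\pi]$ and then centre it. Thus $|Y_k|\le2\pi$, $\E Y_k=0$ and $\E Y_k^2\le C/n$. Put $Y_k=0$ for $k<0$. Fix $M\ge1$ and, with the notation \eqref{eq:gkh}, define
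\[
D_j=\sum_{h=0}^{M-1}\big(g_{j-h,h}-g_{j-h,h+1}\big).
\]
Then $D_j$ is measurable with respect to both $\cL_{j-M,j+M}$ and $\G_j$. Moreover,
\[
\E[D_j\mid\G_{j+1}]=0,\qquad|D_j|\le4\pi M,\qquad\E D_j^2\le CM^2/n .
\]
Hence $\chi_j=e^{\ii D_j}$ and $W_j=e^{\ii D_j}-1-\ii D_j$ are admissible, with constants depending on $M$ and $K$. So Proposition \ref{prop:fact} applies to the sums of the $D_j$.

It remains to compare the two kinds of sums. For an interval $J$, the difference $\sum_JY_k-\sum_JD_j$ equals $\sum_Jg_{k,M}$ plus at most $M^2$ boundary terms $\pm(g_{k,h}-g_{k,h+1})$. Each of these has $L^2$ norm at most $Cn^{-1/2}$.

For $h\ge0$ put $H=A_k\cap A_{k+h+M}$. Given $L(H)$, the variables $g_{k,M}$ and $g_{k+h,M}$ are independent, with conditional means $\E[Y_k\mid L(H)]$ and $\E[Y_{k+h}\mid L(H)]$. Lemma \ref{lem:hajek}\,i.\ gives $|\E[g_{k,M}\,g_{k+h,M}]|\le C\rho(h+M)/n$. Consequently,
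\[
\E\Big(\sum_{k\in J}Y_k-\sum_{j\in J}D_j\Big)^2\le\frac Cn\Big(M^4+\#J\sum_{h\ge M}\rho(h)\Big).
\]
We use this bound for $J=[0,n)$, and also for independent copies of the blocks, whose errors are centred. This yields
\[
\limsup_{r\to\infty}\limsup_{n\to\infty}d_2(n,r,K)\le C\Big(\sum_{h\ge M}\rho(h)\Big)^{1/2}.
\]
Let $M\to\infty$.
\end{proof}

In the last two steps the seed is centred Gaussian and $\mathrm{Var}(X_0)=1$.

\begin{proof}[Step 4: Necessity for $p\le1$]
It suffices to consider $p=0$. Define $u_n$ by $n\P(X_0>u_n)=1$. Then $u_n^2\sim2\log n$ and $n\P(X_0>u_n+y/u_n)\to e^{-y}$. Take $f_k(x)=z\one_{\{x>u_n+y/u_n\}}$.

The correlations at non-zero lags are at most $\rho(1)<1$. So two exceedances in one block have probability $\mathrm o(1/n)$, and the product over the blocks tends to $\exp\{e^{-y}(e^{\ii z}-1)\}$ for every $r$. By iii., the number of exceedances is asymptotically Poisson with mean $e^{-y}$. Thus $u_n(X_n^*-u_n)$ converges to the standard Gumbel law.

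Suppose that $(X_k)_{k<n}$ has the same law as $(\zeta_n+X'_k)_{k<n}$, where $\zeta_n$ is centred normal with variance $\sigma_n^2$ and is independent of $X'$. Then the characteristic function of $u_n(X_n^*-u_n)$ has modulus at most $\exp(-z^2u_n^2\sigma_n^2/2)$. The Gumbel characteristic function has modulus $(\pi z/\sinh\pi z)^{1/2}$. Hence
\[
\limsup_{n\to\infty}u_n^2\sigma_n^2\le z^{-2}\log\frac{\sinh\pi z}{\pi z},\qquad z>0 .
\]
Letting $z\to\infty$, we find that
\begin{equation}\label{eq:gumbel}
\sigma_n^2\log n\to0 .
\end{equation}
The choice $\zeta_n=V_n$ has $\sigma_n^2=\rho(n)$, which gives $(\mathrm C_0)$.
\end{proof}

\begin{proof}[Step 5: Necessity for $p>1$]
Let $v_n=\mathrm{Var}(\sum_{k<n}X_k)$, so that $v_n\ge n^2\rho(n)$ and $n\le v_n\le n^2$.

If $p<2$, take $f_k(x)=n^{-1/p}x$. The product over the blocks is at least $\exp(-rn^{1-2/p}/2)$, which tends to $1$. By iii., $\exp(-n^{-2/p}v_n/2)\to1$. Hence $\rho(n)n^{2-2/p}\to0$.

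If $p=2$ and $\sum\rho(k)=\infty$, then $v_n/n\to\infty$. Take $f_k(x)=(r/(nv_r))^{1/2}x$, which satisfies \eqref{eq:class} with $K=1$. For every $r$, the product over the blocks tends to $e^{-1/2}$, while the characteristic function of the full sum tends to $0$. This contradicts iii.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}

\begin{proof}
For $0\le t\le n$ we have $\tilde X^n_t=L(\tilde A_t)$, where $\tilde A_t=A_t\setminus(A_0\cap A_n)$. By \eqref{eq:convex}, the intersection of $\tilde A_{t_1},\dots,\tilde A_{t_l}$, for $t_1\le\dots\le t_l$, has area $\varGamma(t_l-t_1)-\varGamma(n)$. The same is true for the trawl sets of $a_n=a\one_{(0,n]}$. By inclusion and exclusion, these areas determine the finite-dimensional distributions. So, on $[0,n]$, $\tilde X^n$ has the law of the trawl process with trawl function $a_n$. Sufficiency now follows from case (b) of Proposition \ref{prop:fact}, as in Step 1 above.

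For necessity, take a centred Gaussian seed with variance $1/(\varGamma(0)-\varGamma(n))$. Then $\tilde X^n$ has unit variance, and its correlations at non-zero integer lags are at most $\rho(1)$. The argument of Step 4 therefore applies to $\tilde X^n$. For $0\le h\le n$,
\[
\varGamma(h)-\varGamma(n)=\int_h^n\big(a(s)-a(n)\big)\,\dd s+a(n)\Big(\frac n2-h\Big)+\frac{n\,a(n)}2 .
\]
The first term is a trawl covariance. The second is the covariance of $(2a(n))^{1/2}(B_t-B_n/2)$ on $[0,n]$, where $B$ is a Brownian motion. The third is the covariance of a constant process. So we can take $\sigma_n^2\ge n\,a(n)/(2\varGamma(0))$ in \eqref{eq:gumbel}. This gives $n\,a(n)\log n\to0$, and $(\mathrm R)$ follows because $a$ is monotone.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:levy}--\ref{cor:slow}}

\begin{proof}[Proof of Corollary \ref{cor:levy}]
Multiplying $f_k$ by $z$ multiplies the constant in \eqref{eq:class} by at most $\max(1,z^2)$. So Theorem \ref{thm:main} compares characteristic functions locally uniformly.

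For i., choose $r_n\to\infty$ so slowly that $d_p(n,r_n,K)\to0$ for every $K$ and that the block sums form an infinitesimal array. Then apply Khinchin's theorem.

For ii., each $\mu_r$ is ID, say with exponent $\Psi_r$. By Theorem \ref{thm:main}, the functions $e^{\Psi_r}$ form a Cauchy sequence, locally uniformly. Thus $\mu_r$ converges to an ID law $\mu$, and $\Psi_r$ converges to its exponent $\Psi$. Let $0=t_0<\dots<t_l$. Apply Theorem \ref{thm:main} with sample size $\lfloor nt_l\rfloor$ and with $f_k=z_jf_n$ for $\lfloor nt_{j-1}\rfloor\le k<\lfloor nt_j\rfloor$. After including the constants $b_n$, the product over the blocks tends to $\exp\{\sum_j(t_j-t_{j-1})\Psi_r(z_j)\}$. Let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:berman} and \ref{cor:slow}]
We work with the trawl function $a_n$, in either case of \eqref{eq:cases}. In both cases the lag-one autocorrelation is at most $\rho(1)$. For $0<\beta\le1$ put
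\[
\chi_k=1-\beta\one_B(X_k),\qquad W_k=\chi_k-1,\qquad w=\beta\one_B(X_0),
\]
and suppose that $0<\bar w\le K/n$. The variable $F=1-\chi((0,r])$ takes values in $[0,1]$, is $\G_1$-measurable, and has mean at most $r\bar w$. For large $n$, $G=F\log(1/(r\bar w))$ is non-negative and satisfies $\E e^G\le2$. By \eqref{eq:proj} with $R=0$, the first inequality in \eqref{eq:gibbs} and Lemma \ref{lem:entropy}\,i.,
\[
\frac{\E[wF]}{\bar w}\le\frac{\rho(1)\log(1/\bar w)+\log2}{\log(1/(r\bar w))}=\rho(1)+\mathrm o(1).
\]
By stationarity, it follows that for all $k$
\begin{equation}\label{eq:index}
c_k(r)\le-\big(1-\rho(1)-\mathrm o(1)\big)\bar w .
\end{equation}
With $\beta=1$ and $B=B_n$ we have $c_k(r)=-\theta_{n,r}\P(X_0\in B_n)$ for $k<n-r$. So Proposition \ref{prop:fact} and \eqref{eq:index} give Corollary \ref{cor:berman}\,ii.

Next we prove the uniform statement. If $n\P(X_0\in B)\le K$, it follows from Proposition \ref{prop:fact} with $\beta=1$. Otherwise choose $\beta$ so that $\bar w=K/n$. Since $\one_{\{X_k\notin B\}}\le\chi_k$, the two quantities to be compared are bounded by $\E\chi([0,n))$ and $(\E\chi([0,r)))^{n/r}$. By Proposition \ref{prop:fact} and \eqref{eq:index}, both bounds are at most $e^{-(1-\rho(1))K}$ in the limit $n\to\infty$ followed by $r\to\infty$. Let $K\to\infty$.

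In case (a), this is Corollary \ref{cor:berman}\,i. In case (b), it is the same statement for $\tilde X^n$. Apply it to the sets $B-v$ and integrate over the law of $V_n$, which is independent of $\tilde X^n$. This gives Corollary \ref{cor:slow}.
\end{proof}

\end{document}
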